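\documentclass{amsart}
\usepackage[hidelinks]{hyperref}
\usepackage{amssymb}

\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{EPPA for $n$-partite tournaments by reversing edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hubi\v cka, Jahel, Kone\v cn\'y and Sabok that finite $n$-partite tournaments have the extension property for partial automorphisms. It rests on one observation: every oriented graph has a natural extension in which the reversal of an edge can be compensated at either one of its ends. The same observation gives short proofs of the coherent version of the theorem and of the extension property for semi-generic tournaments.
\end{abstract}

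\maketitle

A \emph{partial automorphism} of a structure $G$ is an isomorphism between two of its induced substructures. An \emph{EPPA-witness} for $G$ is a finite structure $H$ in which $G$ is an induced substructure and in which all partial automorphisms of $G$ extend to automorphisms. A class of finite structures has the \emph{extension property for partial automorphisms} (\emph{EPPA}) if it contains an EPPA-witness for each of its members.

The property was first proved for graphs, by Hrushovski~\cite{Hru}. Herwig and Lascar~\cite{HL} obtained it for a wide range of classes and raised the case of tournaments, which is still open. Hubi\v cka, Jahel, Kone\v cn\'y and Sabok settled two related cases from Cherlin's list of homogeneous directed graphs~\cite{Che}. The purpose of this note is to simplify their proof of the following result.

\begin{theorem}[\cite{HJKS19,HJKS24}]\label{thm:partite}
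Finite $n$-partite tournaments have EPPA for each $n\geq 2$.
\end{theorem}

An \emph{oriented graph} is obtained from a simple graph, its \emph{underlying graph}, by giving each edge one direction. It is an \emph{$n$-partite tournament} if the underlying graph is complete $n$-partite. The parts are not named, so partial automorphisms may permute them.

\medskip

The proof in~\cite{HJKS19} and its reorganised version in~\cite[Section~3]{HJKS24} use valuation functions, a method which goes back to Hodkinson and Otto~\cite{HO} and was developed in~\cite{EHKN,HKN}. In~\cite{HJKS24} the witness is built from a linear order, and $G$ is encoded in the valuations. Permutations are lifted to automorphisms with a correction at each inversion of the order. A second family of automorphisms then repairs the valuations, after a check that the repairs demanded by the two ends of an edge are consistent.

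Our witness is essentially theirs, but the argument is different. We build it from $G$ itself and compare the witnesses of \emph{different} orientations of one graph. Permutations then lift with no correction, and each wrongly directed edge can be handled at an end where the partial automorphism prescribes nothing. This removes the order, the encoding, the repairs and the consistency check. The proof uses no earlier result.

The same method reproves the second theorem announced in~\cite{HJKS19}.

\begin{theorem}[\cite{HJKS24}]\label{thm:semigeneric}
Finite semi-generic tournaments have EPPA.
\end{theorem}

(A multipartite tournament, with any number of parts, is \emph{semi-generic} if any two vertices of one part together send an even number of edges to any two vertices of another part.)

\section*{Proof of Theorem~\ref{thm:partite}}

Let $G$ be a finite oriented graph on a set $V$. We define an oriented graph $H(G)$ whose vertices are the pairs $(x,S)$ with $x\in V$ and $S\subseteq V$; such a vertex lies \emph{over} $x$. For each edge $x\to y$ of $G$ and all $S,S'\subseteq V$, we put in the edge
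\[
\begin{array}{ll}
(x,S)\leftarrow(y,S') & \text{if exactly one of $y\in S$ and $x\in S'$ holds,}\\[2pt]
(x,S)\to(y,S') & \text{otherwise.}
\end{array}
\]
There are no other edges. The vertices $(x,\emptyset)$ induce a copy of $G$, which we identify with $G$.

\begin{lemma}
Let $G$ and $G'$ be orientations of the same finite graph which agree on all edges inside a set $R$ of vertices. Then there is an isomorphism $H(G')\to H(G)$ fixing every vertex over $R$.
\end{lemma}

\begin{proof}
Suppose first that $G'$ and $G$ differ on a single edge $xy$. One of its ends, say $x$, is not in $R$. Consider the \emph{flip of $y$ at $x$}, the involution which sends each $(x,S)$ to $(x,S\sd\{y\})$ and fixes all vertices not over $x$. Whether $y\in S$ matters only for the edges between $(x,S)$ and the vertices over $y$. So the flip reverses exactly the edges over $xy$, which is also the effect of replacing $G'$ by $G$. It is therefore the required isomorphism. In general, pass from $G'$ to $G$ by reversing one edge at a time, and compose the flips.
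\end{proof}

Now let $G$ be a finite $n$-partite tournament on $V$. A witness for an extension of $G$ is a witness for $G$, so by adding vertices we may assume that all parts $V_i$ have the same size. Then $H(G)$ is a finite $n$-partite tournament with parts $V_i\times 2^V$. We show that it is an EPPA-witness for $G$.

Let $\varphi\colon D\to R$ be a partial automorphism of $G$. It preserves adjacency and non-adjacency, so it induces a partial permutation of the parts. Complete this to a permutation of the parts, and extend $\varphi$ on each part to a bijection onto the assigned part. This gives a permutation $\sigma$ of $V$. Let $\sigma G$ have an edge $\sigma x\to\sigma y$ for each edge $x\to y$ of $G$. Then $\sigma G$ and $G$ have the same underlying graph, and they agree inside $R$ because $\varphi$ is a partial automorphism. Consider the isomorphisms
\[
H(G)\longrightarrow H(\sigma G)\longrightarrow H(G),
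\]
where the first is the \emph{renaming} $(x,S)\mapsto(\sigma x,\sigma S)$ and the second is given by the Lemma. For $x\in D$, the first sends $(x,\emptyset)$ to $(\varphi x,\emptyset)$, and the second fixes this vertex. Their composition is thus an automorphism of $H(G)$ extending $\varphi$.\qed

\begin{remark}
The proof works unchanged if one keeps only the vertices $(x,S)$ in which $S$ consists of neighbours of $x$. With this restriction, the witness of~\cite{HJKS19} is $H(L)$, where $L$ orients the underlying graph of $G$ according to a linear order. By the Lemma it is isomorphic to $H(G)$. We therefore also recover the size of that witness, and the fact that it serves all orientations of the underlying graph at once.
\end{remark}

\section*{Proof of Theorem~\ref{thm:semigeneric}}

We compute modulo $2$ and write $[\,\cdot\,]$ for the truth value of a statement. For an oriented graph $G$, put $a_G(x,y)=[x\to y\text{ in }G]$. If $T$ is a tournament and $j\neq j'$ are its vertices, the definition of $H(T)$ reads
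\begin{equation}\label{eq:H}
a_{H(T)}\bigl((j,S),(j',S')\bigr)=a_T(j,j')+[j'\in S]+[j\in S'].
\end{equation}
Summing over two choices of $S$ and two choices of $S'$ gives $0$. Hence $H(T)$ is semi-generic, with one part over each vertex of $T$. Our witness will be of this form. The choice of $T$ follows the idea of~\cite{HJKS19} that the parts should carry valuations too.

Let $G$ be a finite semi-generic tournament on $V$, and let $I$ be the set of its non-empty parts. Choose $r_P\in P$ for each $P\in I$, and for $Q\in I$ put
\[
U_Q=\bigcup_{P\neq Q}\{x\in P: a_G(x,r_Q)\neq a_G(r_P,r_Q)\}.
\]
For $x\in P$ and $y\in Q\neq P$, the parity condition on $x,r_P$ and $y,r_Q$ gives
\begin{equation}\label{eq:G}
a_G(x,y)=a_G(r_P,r_Q)+[x\in U_Q]+[y\in U_P].
\end{equation}
(If $x=r_P$ or $y=r_Q$, this holds by definition.) Put $J=I\times 2^V$ and $j_P=(P,U_P)$. Let $T$ be any tournament on $J$ in which $j_P\to j_Q$ whenever $r_P\to r_Q$. For $x\in P$ define
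\[
\psi(x)=(j_P,S_x),\qquad\text{where } S_x=\{(Q,U)\in J:x\in U\}.
\]
The sets $S_x$ are distinct, so $\psi$ embeds $G$ in $H(T)$ by \eqref{eq:H} and~\eqref{eq:G}.

\medskip

Let $\varphi$ be a partial automorphism of $G$ with domain $D$. Extend it to any permutation $\tau$ of $V$, and extend the map it induces on parts to any permutation $\iota$ of $I$. Put $W_Q=U_Q\sd\tau^{-1}(U_{\iota Q})$ if $Q$ meets $D$, and $W_Q=\emptyset$ otherwise. The permutation
\[
\sigma(Q,U)=\bigl(\iota Q,\tau(U\sd W_Q)\bigr)
\]
of $J$ sends $j_Q$ to $j_{\iota Q}$ whenever $Q$ meets $D$.

For $x\in P\cap D$, the value $[x\in W_Q]$ depends only on $P$ and $Q$. Indeed, it is $0$ if $Q=P$ or $Q\cap D=\emptyset$. Otherwise fix $y\in Q\cap D$. Expanding both sides of $a_G(x,y)=a_G(\varphi x,\varphi y)$ by~\eqref{eq:G} gives
\[
[x\in W_Q]=a_G(r_P,r_Q)+a_G(r_{\iota P},r_{\iota Q})+[y\in W_P],
\]
and the right-hand side does not involve $x$. Thus $F_P=\{(Q,U)\in J:x\in W_Q\}$ is the same set for all $x\in P\cap D$. It does not contain $j_P$, and
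\[
S_x\sd F_P=\{(Q,U)\in J:x\in U\sd W_Q\}=\sigma^{-1}(S_{\varphi x}).
\]

For each part $P$ meeting $D$, flip all elements of $F_P$ at $j_P$, and then rename by $\sigma$. As in the proof of the Lemma, each flip corresponds to reversing one edge of the tournament. We obtain a tournament $T'$ on $J$ and an isomorphism $\beta\colon H(T)\to H(T')$ with $\beta(\psi(x))=\psi(\varphi x)$ for all $x\in D$.

If $x\to y$ is an edge inside $D$, then $\psi(\varphi x)\to\psi(\varphi y)$ holds in $H(T')$ because $\beta$ is an isomorphism, and in $H(T)$ because $\varphi$ is a partial automorphism. By~\eqref{eq:H}, the tournaments $T'$ and $T$ agree inside $\{j_{\iota P}:P\cap D\neq\emptyset\}$. The Lemma gives an isomorphism $H(T')\to H(T)$ fixing $\psi(\varphi x)$ for all $x\in D$. Its composition with $\beta$ is an automorphism of $H(T)$ extending $\psi\varphi\psi^{-1}$.\qed

\section*{Conclusion and remarks}

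The proof of Theorem~\ref{thm:partite} shows something about every finite oriented graph $G$: if a partial automorphism of $G$ extends to an automorphism of the underlying graph, then it extends to an automorphism of $H(G)$. Consequently, if a class of finite graphs has EPPA and is closed under replacing vertices by non-empty independent sets of twins, then the class of all orientations of its members has EPPA. Complete graphs are not closed under this operation, so the argument does not reach tournaments.

\begin{remark}
Finite $n$-partite tournaments even have \emph{coherent} EPPA in the sense of Siniora and Solecki~\cite{SS}. This means that the extensions $\hat\varphi$ can be chosen so that $\widehat{\varphi'\varphi}=\hat\varphi'\hat\varphi$ whenever the range of $\varphi$ is the domain of $\varphi'$.

We use the following criterion (\cite[Lemma~4.17]{BCHK}, in the form given in~\cite[Lemma~3.1]{BHK}). An EPPA-witness $H$ for $A$ is coherent if, for each induced substructure $D$ of $A$, the action of $\Aut(D)$ on $D$ extends to an action on $H$ by automorphisms. We verify it by repeating the action on blocks, as Brenner, Hubi\v cka and Kone\v cn\'y~\cite{BHK} do for two-graphs.

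Extend the given $n$-partite tournament $A$ to one, $G$, whose parts all have size $m=|A|!$, and let $D\subseteq A$. Identify each part $P$ of $G$ which meets $D$ with $(P\cap D)\times\{1,\ldots,m/|P\cap D|\}$, so that $d\in D$ becomes $(d,1)$. Let $\Aut(D)$ act on the union $X$ of these parts through the first coordinate, and trivially outside $X$. Reorient $G$ by directing $(d,i)\to(d',i')$ whenever $d\to d'$, and by directing all edges with exactly one end in $X$ away from $X$. The resulting orientation $G'$ is invariant, so $\Aut(D)$ acts on $H(G')$ by renaming. Since $G'$ and $G$ agree inside $D$, the Lemma carries this action to $H(G)$ without changing it on $D$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCHK}
D.~Bradley-Williams, P.~J. Cameron, J.~Hubi\v cka, and M.~Kone\v cn\'y.
EPPA numbers of graphs.
\emph{J. Combin. Theory Ser. B}, 170:203--224, 2025.

\bibitem{BHK}
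S.~Brenner, J.~Hubi\v cka, and M.~Kone\v cn\'y.
EPPA for reducts of the random graph.
arXiv:2610.39760, 2026.

\bibitem{Che}
G.~Cherlin.
The classification of countable homogeneous directed graphs and countable homogeneous $n$-tournaments.
\emph{Mem. Amer. Math. Soc.}, 131(621), 1998.

\bibitem{EHKN}
D.~M. Evans, J.~Hubi\v cka, M.~Kone\v cn\'y, and J.~Ne\v set\v ril.
EPPA for two-graphs and antipodal metric spaces.
\emph{Proc. Amer. Math. Soc.}, 148:1901--1915, 2020.

\bibitem{HL}
B.~Herwig and D.~Lascar.
Extending partial automorphisms and the profinite topology on free groups.
\emph{Trans. Amer. Math. Soc.}, 352:1985--2021, 2000.

\bibitem{HO}
I.~Hodkinson and M.~Otto.
Finite conformal hypergraph covers and Gaifman cliques in finite structures.
\emph{Bull. Symbolic Logic}, 9:387--405, 2003.

\bibitem{Hru}
E.~Hrushovski.
Extending partial isomorphisms of graphs.
\emph{Combinatorica}, 12:411--416, 1992.

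\bibitem{HJKS19}
J.~Hubi\v cka, C.~Jahel, M.~Kone\v cn\'y, and M.~Sabok.
Extending partial automorphisms of $n$-partite tournaments.
arXiv:1903.07476, 2019.

\bibitem{HJKS24}
J.~Hubi\v cka, C.~Jahel, M.~Kone\v cn\'y, and M.~Sabok.
Extension property for partial automorphisms of the $n$-partite and semigeneric tournaments.
arXiv:2401.12153, 2024.

\bibitem{HKN}
J.~Hubi\v cka, M.~Kone\v cn\'y, and J.~Ne\v set\v ril.
All those EPPA classes (strengthenings of the Herwig--Lascar theorem).
\emph{Trans. Amer. Math. Soc.}, 375:7601--7667, 2022.

\bibitem{SS}
D.~Siniora and S.~Solecki.
Coherent extension of partial automorphisms, free amalgamation and automorphism groups.
arXiv:1705.01888, 2017.

\end{thebibliography}

\end{document}
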